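# Unstable twisted cohomology of automorphism groups of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We multiply Eisenstein classes of $GL_n(\mathbf Z)$ by twisted Morita–Mumford classes and evaluate the products on abelian groups of Nielsen automorphisms. This gives infinitely many explicit irreducible algebraic coefficient systems with non-zero cohomology on $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$, in every degree from $n-1$ to the virtual cohomological dimension. In each of these degrees the twisted cohomology is not generated by the Johnson homomorphism.

## Introduction

Let $F_n=\langle x_1,\dots,x_n\rangle$ be a free group of rank $n\ge2$. Put
$$H_{\mathbf Z}:=H_1(F_n;\mathbf Z),\qquad H:=H_1(F_n;\mathbf R),\qquad H^*:=\mathrm{Hom}(H,\mathbf R),$$
and let $IA_n\subset\mathrm{Aut}(F_n)$ be the kernel of the action on $H$. We use real coefficients because the proof involves differential forms. All the modules in our results are defined over $\mathbf Q$, and the dimensions of their rational cohomology groups are the same.

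Kawazumi [Ka1] extended the Johnson homomorphism of $IA_n$ to a cohomology class $h_1$ of $\mathrm{Aut}(F_n)$. Contractions of its powers are the twisted Morita–Mumford classes $h_p$ and $\bar h_p$. In [Ka2] he proved the stable algebraic independence of the $\bar h_p$ by evaluating them on braid groups. He also stated the expectation that the map defined by the powers of $h_1$,
$$\big(\Lambda^kH^1(IA_n;\mathbf R)\otimes V\big)^{GL(H_{\mathbf Z})}\longrightarrow H^k(\mathrm{Aut}(F_n);V),\tag{0.1}$$
is surjective in a stable range.

The stable groups are now known. Galatius [G] treated trivial coefficients. Lindell [L] treated all mixed tensor powers of $H$, confirming a conjecture of Kawazumi and Vespa [KV]; see also Katada [Kat].

Much less is known outside the stable range. Conant, Kassabov and Vogtmann [CKV] related the case $n=2$ to modular forms, and Conant [C] found top-degree classes for $n=3$. Many cycles are constructed in [CHKV]. Recent computations in low rank are due to Grego, Vítek and Willwacher [GVW]. As reported there, Kupers, Miller and Patzt have proved, for even $n\ge4$, the non-vanishing of the Morita class in degree $2n-4$ and of a class with determinant coefficients in degree $n-1$.

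In this paper we construct unstable twisted classes for all $n$ and in all degrees from $n-1$ to the top.

For a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, let $V_\lambda$ be the irreducible algebraic $GL(H)$–module of highest weight $\lambda$, so that $V_{(1,0,\dots,0)}=H$. Let $\mu$ be a possibly empty partition of $p\le n-2$, with $\ell$ parts and conjugate partition $\mu'$. For an integer $r\ge\ell$ we define
$$\lambda(\mu,r):=(\mu_1,\dots,\mu_\ell,\,0,\dots,0,\,-\mu'_{\mu_1},\dots,-\mu'_1,\,-r)\in\mathbf Z^n,\qquad V(\mu,r):=V_{\lambda(\mu,r)}\otimes\det .$$
This makes sense because $\ell+\mu_1\le p+1\le n-1$ and $\mu'_1=\ell$.

For a subgroup $\Gamma\subset GL(H_{\mathbf Z})$ of finite index, let $\mathrm{Out}(F_n)[\Gamma]$ be its preimage in $\mathrm{Out}(F_n)$. Let $c(\Gamma)\geq 1$ be the number of $\Gamma$–orbits of rational lines in $H$.

**Theorem 1.** *Let $\mu$ be any partition of $p\le n-2$, with $\ell$ parts. Suppose $r\ge\max(\ell,1)$ and $r+p\equiv n \pmod 2$. Then*
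$$H^{n-1+p}(\mathrm{Out}(F_n);V(\mu,r))\ne0 .$$
*More generally, for every $\Gamma$ of finite index,*
$$\dim H^{n-1+p}(\mathrm{Out}(F_n)[\Gamma];V(\mu,r))\ \ge\ c(\Gamma).$$
*If $p\ge1$, the same bound holds modulo the classes pulled back from $\Gamma$.*

The range of degrees cannot be extended upwards, since $\mathrm{Out}(F_n)$ has virtual cohomological dimension $2n-3$ [CV]. For principal congruence subgroups, $c(\Gamma)$ tends to infinity with the level. So in each of these degrees a fixed coefficient system has unbounded Betti numbers on congruence subgroups.

**Theorem 2.** *For every $k$ with $n-1\le k\le 2n-2$, there are infinitely many irreducible algebraic modules $V$ for which the source of (0.1) is zero and its target is non-zero.*

Thus a range for Kawazumi's expectation that is independent of $V$ cannot include any degree from $n-1$ to $2n-2$. These theorems give lower bounds only. They do not determine the optimal stable range, and they do not apply to trivial coefficients.

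The proof follows the method of [Ka2], namely evaluation on a subgroup. Abelian cycles have been used in this way on $IA_n$ by Katada [Kat]. Our subgroup combines $n-1$ Nielsen transvections, which detect an Eisenstein class, with $p$ products of partial conjugations, which detect the Johnson classes. Sections 1 and 2 describe the two kinds of classes, Section 3 evaluates their product, and Section 4 identifies the irreducible coefficients.

## 1 The first twisted Morita–Mumford class on $\mathrm{Out}(F_n)$

Let $X_i\in H$ be the class of $x_i$, and let $\{l_i\}\subset H^*$ be the dual basis. We regard $\Lambda^2H$ as a direct summand of $H^{\otimes2}$, with $X\wedge Y=X\otimes Y-Y\otimes X$.

Let $\theta_2(\gamma)\in H^{\otimes 2}$ be the quadratic term of the Magnus expansion $x_i\mapsto1+X_i$ of $\gamma\in F_n$. Write $|\varphi|$ for the action of $\varphi\in\mathrm{Aut}(F_n)$ on $H$. By [Ka1, Lemma 2.1], the formula
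$$\tau_1(\varphi)[\gamma]=\theta_2(\gamma)-|\varphi|^{\otimes2}\theta_2(\varphi^{-1}\gamma)$$
defines a $1$–cocycle with values in $H^*\otimes H^{\otimes2}$. Its class is $h_1$. We denote by $\tau$ its component in $H^*\otimes\Lambda^2H$.

Define equivariant maps
$$\iota:H\to H^*\otimes\Lambda^2H,\qquad \iota(X)=\sum_i l_i\otimes X\wedge X_i,$$
$$\mathrm{tr}:H^*\otimes\Lambda^2H\to H,\qquad \mathrm{tr}(f\otimes X\wedge Y)=f(Y)X-f(X)Y.$$
Then $\mathrm{tr}\circ\iota=(n-1)\,\mathrm{id}$. From
$$\theta_2(\delta^{-1}\gamma\delta)=\theta_2(\gamma)-[\delta]\wedge[\gamma]\tag{1.1}$$
we see that $\tau$ takes the value $\iota[\delta]$ on conjugation by $\delta$. Hence the cocycle
$$\tau^\circ:=\tau-\frac1{n-1}\,\iota\circ\mathrm{tr}\circ\tau$$
vanishes on inner automorphisms. It descends to $\mathrm{Out}(F_n)$ and gives a class
$$h\in H^1(\mathrm{Out}(F_n);H^*\otimes\Lambda^2H).$$

For $2\le i\le n$, consider the automorphisms
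$$\rho_i:x_i\mapsto x_ix_1,\qquad c_i:x_i\mapsto x_1x_ix_1^{-1},$$
each fixing the other generators. These $2n-2$ automorphisms commute with each other.

**Lemma 1.1.** *For $1\le j\le n-2$, the element $\gamma_j:=c_{j+1}c_{j+2}^{-1}\in IA_n$ satisfies*
$$\tau^\circ(\gamma_j)=l_{j+1}\otimes X_1\wedge X_{j+1}-l_{j+2}\otimes X_1\wedge X_{j+2}.$$

*Proof.* By (1.1) we have $\tau(c_i)=l_i\otimes X_1\wedge X_i$, whose trace is $X_1$. Since $\tau$ is a homomorphism on $IA_n$, the displayed tensor is $\tau(\gamma_j)$. Its trace is zero, so it also equals $\tau^\circ(\gamma_j)$. ∎

The next splitting is due to Kawazumi [Ka1]. We include its short proof.

**Lemma 1.2.** *For any real $\mathrm{Out}(F_n)$–module $V$,*
$$H^k(\mathrm{Aut}(F_n);V)\cong H^k(\mathrm{Out}(F_n);V)\oplus H^{k-1}(\mathrm{Out}(F_n);H^*\otimes V).$$

*Proof.* The spectral sequence of $F_n\to\mathrm{Aut}(F_n)\to\mathrm{Out}(F_n)$ has two rows. The cocycle $\mathrm{tr}\circ\tau$ restricts to $(n-1)\,\mathrm{id}\in H^1(F_n;H)$.

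Given $a\in E_2^{k-1,1}=H^{k-1}(\mathrm{Out}(F_n);H^*\otimes V)$, pull it back to $\mathrm{Aut}(F_n)$, multiply by $[\mathrm{tr}\circ\tau]$, and contract $H^*$ with $H$. The resulting class maps to $\pm(n-1)a$ in $E_2^{k-1,1}$. Hence $d_2=0$. ∎

## 2 Eisenstein classes on $GL(H_{\mathbf Z})$

Eisenstein classes of degree $n-1$ are classical; see Harder [Ha], Nori [N] and Sczech [S]. We give a direct construction, together with the one period we need.

Fix $m\ge1$ such that $K:=m+n$ is even. Let $\mathcal X$ be the convex cone of positive definite symmetric bilinear forms on $H$. The group $GL(H_{\mathbf Z})$ acts on it properly by $(gQ)(v,w)=Q(g^{-1}v,g^{-1}w)$. For $v\in H\setminus\{0\}$ define
$$y_v:\mathcal X\to H^*,\qquad y_v(Q)=\frac{Q(v,\cdot)}{Q(v,v)} .$$
We have $y_{gv}(gQ)=g\,y_v(Q)$.

The space $H^*$ carries a $GL(H)$–equivariant $(n-1)$–form $\omega$ with values in $S^mH^*\otimes\Lambda^nH^*$, given by
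$$\omega_y(\xi_2,\dots,\xi_n)=y^m\otimes(y\wedge\xi_2\wedge\dots\wedge\xi_n).$$
As a $GL(H_{\mathbf Z})$–module, we identify $\Lambda^nH^*$ with $\det$ using $l_1\wedge\dots\wedge l_n$.

Put $\eta_v:=y_v^*\omega$. This form is closed, because $y_v$ takes values in the $(n-1)$–dimensional affine space $\{y: y(v)=1\}$. It depends smoothly on $v$, and
$$\eta_{av}=a^{-K}\eta_v\qquad(a\in\mathbf R^\times).\tag{2.1}$$
In particular $\eta_{-v}=\eta_v$.

For a $\Gamma$–orbit $O$ of rational lines in $H$, define
$$E_O:=\sum_{\mathbf Rv\in O}\eta_v ,$$
where $v$ is a primitive integral generator of the line. By (2.1) and $K>n$, this series and all its derivatives converge uniformly on compact subsets of $\mathcal X$. So $E_O$ is a closed $\Gamma$–equivariant form, and defines a class
$$E_O\in H^{n-1}(\Gamma;S^mH^*\otimes\det).$$

Choose $N\ge1$ such that every $|\rho_i|^N$ lies in $\Gamma$, and put
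$$U:=\langle\rho_2^N,\dots,\rho_n^N\rangle\cong\mathbf Z^{n-1}.$$
The element $|\rho_i|$ sends $X_i$ to $X_i+X_1$ and $l_1$ to $l_1-l_i$. It fixes the other vectors of both bases.

For any $U$–module $M$, Poincaré duality identifies $H^{n-1}(U;M)$ with the coinvariants $M_U$. The space $(S^mH^*)_U$ is spanned by $l_1^m$, and evaluation of polynomials at $X_1$ identifies it with $\mathbf R$.

**Lemma 2.1.** *The restriction of $E_O$ to $U$ is $\pm N^{n-1}[l_1^m]$ if $\mathbf RX_1\in O$, and is zero otherwise.*

*Proof.* Write $v=aX_1+\sum_{i\ge2}b_iX_i$. For $t>0$ and $u=(u_2,\dots,u_n)\in\mathbf R^{n-1}$, define $Q_{t,u}\in\mathcal X$ by
$$q:=Q_{t,u}(v,v)=ts^2+|b|^2,\qquad s:=a+u\cdot b .$$
Then $|\rho_i|\,Q_{t,u}=Q_{t,u-e_i}$. Up to sign, the number we seek is obtained by evaluating the coefficients of $E_O$ at $X_1$ and integrating over $u\in[0,N]^{n-1}$. It is independent of $t$.

Put $l':=l_1+\sum_iu_il_i$ and $Y:=Q_{t,u}(v,\cdot)$. Then
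$$Y=ts\,l'+\sum_i b_il_i,\qquad \frac{\partial Y}{\partial u_j}=tb_j\,l'+ts\,l_j .$$
It follows that
$$Y\wedge\frac{\partial Y}{\partial u_2}\wedge\dots\wedge\frac{\partial Y}{\partial u_n}=t^{n-1}s^{n-2}(ts^2-|b|^2)\;l_1\wedge\dots\wedge l_n .$$
Since $y_v=Y/q$ and $Y(X_1)=ts$, the contribution of $\eta_v$ to the integrand is
$$f_v(t,u)=\frac{t^{K-1}s^{K-2}(ts^2-|b|^2)}{q^K}.$$

If $b=0$, then $v=\pm X_1$ and $f_v=1$.

If $b\ne0$, the inequalities $\big|ts^2-|b|^2\big|\le q$ and $s^2\le q/t$ give
$$|f_v(t,u)|\le(t/q)^{K/2}=(s^2+|b|^2/t)^{-K/2}.$$
This tends to zero as $t\to0$. For $t\le1$ it is at most $(s^2+|b|^2)^{-K/2}$, which is summable over $v$ uniformly for $u\in[0,N]^{n-1}$. The lemma follows by dominated convergence. ∎

## 3 Evaluation on abelian subgroups

Let $\mu$, $p$ and $r$ be as in Theorem 1, and take $m:=r+p$. Put
$$M:=S^rH^*\otimes(H^*)^{\otimes p}\otimes H^{\otimes p}.$$
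For $y\in H^*$ write $i_y(X\wedge X')=y(X)X'-y(X')X$. There is a $GL(H)$–homomorphism
$$\kappa:S^mH^*\otimes(H^*\otimes\Lambda^2H)^{\otimes p}\to M$$
determined by
$$y^m\otimes\bigotimes_{j=1}^p(f_j\otimes w_j)\longmapsto y^r\otimes(f_1\otimes\dots\otimes f_p)\otimes(i_yw_1\otimes\dots\otimes i_yw_p).$$
It is well defined because the right-hand side is a homogeneous polynomial of degree $m$ in $y$. Pulling back $E_O$ from $\Gamma$, we define
$$\alpha_O:=\kappa_*(E_O\cup h^{\otimes p})\in H^{n-1+p}(\mathrm{Out}(F_n)[\Gamma];M\otimes\det).$$

Let $C:=\langle\gamma_1,\dots,\gamma_p\rangle\cong\mathbf Z^p$. Here we use $p\le n-2$. This group commutes with $U$ and acts trivially on $H$. So we have a homomorphism $U\times C\to\mathrm{Out}(F_n)[\Gamma]$, and an identification
$$H^{n-1+p}(U\times C;M\otimes\det)\cong M_U .$$

Let $W$ be the span of $X_2,\dots,X_n$, and identify $W^*$ with the span of $l_2,\dots,l_n$. Consider the diagonal matrices
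$$D_j:=l_{j+1}\otimes X_{j+1}-l_{j+2}\otimes X_{j+2}\in W^*\otimes W$$
and their alternating product
$$T:=\sum_{\sigma\in\mathfrak S_p}\mathrm{sgn}(\sigma)\,D_{\sigma(1)}\otimes\dots\otimes D_{\sigma(p)}\in(W^*)^{\otimes p}\otimes W^{\otimes p}.$$
For $p=0$ we set $T=1$.

**Lemma 3.1.** *The restriction of $\alpha_O$ to $U\times C$ is $\pm N^{n-1}[l_1^r\otimes T]\in M_U$ if $\mathbf RX_1\in O$, and is zero otherwise.*

*Proof.* By the Künneth formula, $h$ restricts to $h'+h''$. Here $h'$ is pulled back from $U$, and $h''$ is the homomorphism
$$\tau^\circ|_C:C\to(H^*\otimes\Lambda^2H)^U.$$
The restriction of $E_O$ is pulled back from the top cohomology of $U$. Hence its product with $h'$ vanishes, and $E_O\cup h^{\otimes p}$ restricts to the cross product of $E_O|_U$ with $(h'')^{\otimes p}$.

Up to sign, the value of $(h'')^{\otimes p}$ on the fundamental class of $C$ is
$$\sum_\sigma\mathrm{sgn}(\sigma)\,\tau^\circ(\gamma_{\sigma(1)})\otimes\dots\otimes\tau^\circ(\gamma_{\sigma(p)}).$$
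Now apply Lemmas 1.1 and 2.1, and note that $i_{l_1}(X_1\wedge X_i)=X_i$. ∎

## 4 Proof of Theorems 1 and 2

For a partition $\nu$ of $p$, let $e_\nu\in\mathbf R[\mathfrak S_p]$ be the corresponding central idempotent. Let $T_\mu:=(1\otimes e_\mu)T$, where $e_\mu$ acts on $W^{\otimes p}$. The tensor $T$ is alternating for the diagonal action of $\mathfrak S_p$, so we also have
$$T_\mu=(e_{\mu'}\otimes 1)T.\tag{4.1}$$
We reduce Theorem 1 to two statements.

**Assertions.**

(A) *The tensor $T_\mu$ is non-zero. It lies in the $GL(W)$–isotypic component of highest weight $(\mu_1,\dots,\mu_\ell,0,\dots,0,-\mu'_{\mu_1},\dots,-\mu'_1)\in\mathbf Z^{n-1}$.*

(B) *The class of $l_1^r\otimes T_\mu$ in $M_U$ is non-zero.*

*Proof of Theorem 1 from the Assertions.* Let $\mathfrak u=\mathrm{Hom}(W,\mathbf RX_1)\subset\mathfrak{gl}(H)$. This abelian Lie algebra is spanned by the logarithms of the $|\rho_i|$. So $U$ and $\mathfrak u$ have the same coinvariants in every algebraic module.

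The algebra $\mathfrak u$ is the nilradical of a parabolic subalgebra with Levi group $L=GL(\mathbf RX_1)\times GL(W)$. By highest weight theory, $(V_\lambda)_{\mathfrak u}$ is the irreducible $L$–module generated by a lowest weight vector. The first factor of $L$ acts on it with weight $\lambda_n$, and the second with highest weight $(\lambda_1,\dots,\lambda_{n-1})$. In particular, this $L$–module determines $\lambda$.

The vector $l_1^r\otimes T_\mu$ has weight $-r$ for the first factor, and its type for the second is given by (A). Decompose $M$ into irreducible $GL(H)$–modules. By (B), the vector has non-zero image in the coinvariants of some summand, and that summand must be $V_{\lambda(\mu,r)}$.

Composing $e_\mu$, acting on $H^{\otimes p}$, with the projection to this summand gives a $GL(H)$–homomorphism $\pi:M\to V_{\lambda(\mu,r)}$ such that
$$[\pi(l_1^r\otimes T)]\ne0\in(V_{\lambda(\mu,r)})_U.\tag{4.2}$$

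We claim that the $c(\Gamma)$ classes
$$\pi_*\alpha_O\in H^{n-1+p}(\mathrm{Out}(F_n)[\Gamma];V(\mu,r))$$
have the required independence. Suppose $\sum_Oa_O\,\pi_*\alpha_O$ is zero or, when $p\ge1$, is pulled back from $\Gamma$.

Fix an orbit $O$, and choose $g\in\mathrm{Out}(F_n)$ with $|g|\,\mathbf RX_1\in O$. Conjugation by $g$ preserves $h$. It replaces $\Gamma$ by $|g|^{-1}\Gamma|g|$ and each $E_{O'}$ by $E_{|g|^{-1}O'}$. So we may assume $\mathbf RX_1\in O$.

Now restrict to $U\times C$. If $p\geq 1$, classes of degree $n-1+p$ pulled back from $\Gamma$ restrict to zero, because $U\times C\to\Gamma$ factors through $U\cong\mathbf Z^{n-1}$. In either case, Lemma 3.1 and (4.2) give $a_O=0$. ∎

*Proof of Assertion (A).* Expand $T$ in the monomial basis of $(W^*)^{\otimes p}$. The matrix of coefficients of $l_i\otimes X_i$, $2\le i\le p+1$, in $D_1,\dots,D_p$ is triangular with diagonal entries $1$. So the coefficient of $l_2\otimes\dots\otimes l_{p+1}$ in $T$ is $X_2\otimes\dots\otimes X_{p+1}$. This vector generates a regular representation of $\mathfrak S_p$, so $e_\mu$ does not annihilate it. Hence $T_\mu\ne0$.

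Next we check that $T$ is *traceless*, meaning that the contraction of the $i$-th factor $W^*$ with the $j$-th factor $W$ vanishes for all $i,j$.

- For $i=j$, this holds because every $D_a$ has trace zero.
- For $i\ne j$, the contraction multiplies the matrices in positions $i$ and $j$. The $D_a$ commute, so the terms cancel in pairs.

Permuting factors preserves tracelessness, so $T_\mu$ is traceless.

By [Koi, Theorem 1.1], the traceless tensors in $e_\nu(W^*)^{\otimes p}\otimes e_\mu W^{\otimes p}$ form a multiple of the irreducible $GL(W)$–module of highest weight $(\mu_1,\mu_2,\dots,0,\dots,-\nu_2,-\nu_1)$. By (4.1), this applies to $T_\mu$ with $\nu=\mu'$. ∎

The second half of this argument is a special case of Kostant's description [Kos] of the span of commutative subspaces in the exterior algebra of a semisimple Lie algebra.

*Proof of Assertion (B).* Put $P:=e_{\mu'}(H^*)^{\otimes p}$, and consider the $\mathfrak u$–homomorphism
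$$M\to S^rH^*\otimes P\otimes(H/\mathbf RX_1)^{\otimes p}.$$
The action of $\mathfrak u$ on the last factor is trivial.

As a module over the polynomial ring $S(\mathfrak u)$, the space $S^rH^*$ is generated by $l_1^r$ and is isomorphic to $S(\mathfrak u)/(\mathfrak u)^{r+1}$. Hence $z\mapsto l_1^r\otimes z$ induces an isomorphism
$$P/\mathfrak u^{r+1}P\cong(S^rH^*\otimes P)_{\mathfrak u}.$$
Every weight vector of $P$ has degree at most $\mu'_1=\ell\le r$ in $l_1$, and $\mathfrak u$ lowers this degree by one. Thus $\mathfrak u^{r+1}P=0$.

We obtain a map $M_U\to P\otimes(H/\mathbf RX_1)^{\otimes p}$ which sends $[l_1^r\otimes T_\mu]$ to the image of $T_\mu$. This image is non-zero by (A), since $W\to H/\mathbf RX_1$ is an isomorphism. ∎

This completes the proof of Theorem 1.

**Corollary 4.1.** *Let $\mu$ be a partition of $p\le n-2$ with $\ell$ parts, and let $r\ge\ell$.*

1. *If $r\ge1$ and $r+p\equiv n\pmod2$, then $H^{n-1+p}(\mathrm{Aut}(F_n);V(\mu,r))\ne0$.*
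2. *If $r+p\not\equiv n\pmod2$, then $H^{n+p}(\mathrm{Aut}(F_n);V(\mu,r))\ne0$.*

*Proof.* Combine Theorem 1 with Lemma 1.2. For (2), Pieri's rule shows that $V(\mu,r+1)$ is a summand of $H^*\otimes V(\mu,r)$. ∎

*Proof of Theorem 2.* For each $k$ with $n-1\le k\le2n-2$, Corollary 4.1 provides a partition $\mu$ and infinitely many $r$ with $H^k(\mathrm{Aut}(F_n);V(\mu,r))\ne0$. By Zariski density, these modules are irreducible and pairwise non-isomorphic even on $SL(H_{\mathbf Z})$.

By the theorem of Cohen–Pakianathan, Farb and Kawazumi (see [Ka1]), $H_1(IA_n;\mathbf R)\cong H^*\otimes\Lambda^2H$. All weights of this module have entries in $\{-1,0,1\}$. So every constituent $V_\nu$ of its $k$-th exterior power satisfies $\nu_1-\nu_n\le2k$.

The difference $\nu_1-\nu_n$ depends only on the restriction of $V_\nu$ to $SL(H)$, and for $V(\mu,r)$ it is at least $r$. Hence the source of (0.1) vanishes when $r>2k$. ∎

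## 5 Concluding remarks

For $n=2$, Theorem 1 recovers the Eisenstein part of $H^1(GL_2(\mathbf Z);S^rH^*\otimes\det)$. For $\mu=\emptyset$ and $r=0$, Corollary 4.1(2) gives $H^n(\mathrm{Aut}(F_n);\det)\ne0$ for odd $n$. This agrees with the tables of [GVW] for $n=3,5,7$. At the other end, every partition of $n-2$ gives an infinite family of classes in the top degree $2n-3$ of $\mathrm{Out}(F_n)$.

For $GL_n(\mathbf Z)$, Li and Sun [LS] proved that cohomology with coefficients in a non-trivial irreducible algebraic module vanishes in degrees at most $n-2$. So no construction that starts from such a class on $GL_n(\mathbf Z)$ can reach a degree below $n-1$.

Two questions remain. Is $H^{n-1+p}(\mathrm{Out}(F_n);V(\mu,r))$ spanned by products of Johnson classes with classes from $GL_n(\mathbf Z)$ when $r$ is large? Do subgroups of finite index in $\mathrm{Out}(F_n)$ have non-zero cohomology with *trivial* coefficients in every degree from $n-1$ to $2n-3$? Our classes do not answer the second question, since their coefficient modules have infinite image.
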